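\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sE}{\mathsf E}
\newcommand{\sN}{\mathsf N}
\newcommand{\sW}{\mathsf W}
\newcommand{\sS}{\mathsf S}
\begin{document}
\begin{center}
{\Large On the travelling wave reductions of the lattice Tzitzeica equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Babalic and Carstea observed that the simplest travelling wave reduction of Adler's lattice Tzitzeica equation is a Quispel-Roberts-Thompson (QRT) mapping. We integrate the reductions of every period $(p,-q)$. They have $\lfloor p/2\rfloor+\lfloor q/2\rfloor+1$ independent invariants and act by translations on Prym varieties of dimension $\lceil p/2\rceil+\lceil q/2\rceil-1$. For $p+q\ge5$ there are no further rational invariants. For $p+q\ge9$ we prove that the reduction is Liouville integrable with respect to a rational Poisson bracket if and only if $p$ and $q$ are both even. We also show that the higher order lattice mKdV equation of Babalic and Carstea integrates to the classical one.
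\end{abstract}

pacs: 02.30.Ik, 02.30.Ks, 05.45.-a

\section{Introduction}

Integrable lattice equations are a main source of integrable mappings. A periodicity condition turns the equation into a birational map, and the monodromy of the Lax pair supplies invariants \cite{PNC,KQ}. The resulting maps are generally expected to be integrable in the sense of Liouville (see for instance \cite{SNK}). To confirm this one must count the independent invariants and find a Poisson bracket, and both tasks become hard when the period is arbitrary.

Most of what is known concerns second order spectral problems. Involutivity was proved for the $(p,-1)$ reductions of the lattice sine-Gordon, mKdV and potential KdV equations \cite{TKQ}. Liouville integrability of the lattice KdV reductions was proved for the periods $(p,-1)$ \cite{HKQT} and for coprime periods with odd sum \cite{HK}, and spaces of initial conditions for the former were constructed recently \cite{DSW}. Babalic and Carstea \cite{BC} studied a potential lattice KdV equation, a higher order lattice mKdV equation and the lattice Tzitzeica equation of Adler \cite{Adler}, and obtained QRT mappings from the solutions depending only on $n+m$. The first equation is Miura related to lattice KdV, and we shall see that the second reduces to lattice mKdV. The third has a spectral problem of third order, and we know of no treatment of its general reductions.

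Several earlier ideas enter our work. Curves with an involution having two fixed points are known to give solutions of the discrete Moutard equation \cite{Doliwa}; see also \cite{GK}. The closest result is that of Fedorov and Hone \cite{FH}, who linearized the Somos-6 map on the Prym variety of a trigonal curve of genus four and noted that no symplectic structure is known for it. Our curve for the period $(3,-1)$ is of their type. Our symplectic form for even periods is of the Krichever-Phong kind \cite{KP}, and our obstruction for odd periods rests on the cubic condition of Donagi and Markman \cite{DM}. A nonlocal Hamiltonian operator for the associated differential-difference equation on the infinite lattice was found in \cite{CMW}.

In this paper we integrate the Tzitzeica reductions of all periods (Theorem~\ref{t1}) and show that the monodromy gives all their rational invariants when $p+q\ge5$ (Theorem~\ref{t2}). We then decide their Liouville integrability for all but finitely many periods (Theorem~\ref{t3}). The answer depends on parity and is negative for all scalar travelling wave mappings of order at least nine. The higher order mKdV equation is treated in Section~6.

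\section{Lattice Tzitzeica equation and its reductions}

We work over $\C$. For a function of $n=(n_1,n_2)\in\Z^2$, the subscripts $1,2$ denote the unit shifts $T_1,T_2$. The equation of \cite{Adler,BC} can be written as
\begin{equation}\label{tz}
(h_1-c)(h_2-c)-\Big(\frac ch-1\Big)\Big(\frac c{h_{12}}-1\Big)=c^2-1 .
\end{equation}
We fix any $c\ne0,\pm1$; the values $\pm1$ give the linearizable discrete Liouville equation. The change $h(n_1,n_2)\to1/h(-n_1,n_2)$, $c\to1/c$ preserves (\ref{tz}). So every period off the axes can be brought to the form
$$h(n_1+p,n_2-q)=h(n_1,n_2),\qquad p,q\ge1 .$$
The values on the strip $0\le qn_1+pn_2<p+q$ are $p+q$ free initial data, and $T_1,T_2$ act as commuting birational maps of $\C^{p+q}$. For coprime $p,q$ we have the travelling wave $h=w_{qn_1+pn_2}$, and $T_1,T_2$ generate the same group as the scalar mapping
\begin{equation}\label{map}
(w_{k+p}-c)(w_{k+q}-c)-\Big(\frac c{w_k}-1\Big)\Big(\frac c{w_{k+p+q}}-1\Big)=c^2-1 .
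\end{equation}
The case $p=q=1$ is the QRT mapping of \cite{BC}.

Adler's linear problem, which we shall rederive below, is
\begin{align}
\psi_{12}+\psi&=h(\psi_1+\psi_2),\label{l0}\\
(h-c)(\psi_{11}-\mu\psi_1)&=(1-c/h_1)(\psi_1-\mu\psi)+(c-\mu)(\psi_{12}-\nu\psi_1),\label{l1}\\
(h-c)(\psi_{22}-\nu\psi_2)&=(1-c/h_2)(\psi_2-\nu\psi)+(c-\nu)(\psi_{12}-\mu\psi_2),\label{l2}
\end{align}
where $(c-\mu)(c-\nu)=c^2-1$. It transports the vector $\Psi=(\psi,\psi_1,\psi_2)^T$ along the lattice. The monodromy matrix $\mathcal T(\mu)$ is the transport matrix along a path from $(0,0)$ to $(p,-q)$. A bar will denote the substitution $\mu\to1/\mu$, so that $\bar\nu=1/\nu$. We put
$$\Delta=\mu^p\nu^{-q},\qquad V={\rm span}\{\nu^{-\lfloor q/2\rfloor},\dots,\nu^{-1},1,\mu,\dots,\mu^{\lfloor p/2\rfloor}\},$$
$$r=\dim V=\lfloor p/2\rfloor+\lfloor q/2\rfloor+1,\qquad\gamma=\lceil p/2\rceil+\lceil q/2\rceil-1 .$$
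Let $e\in\{0,1,2\}$ count the even numbers among $p,q$. Then $r+\gamma=p+q$ and $2\gamma=p+q-e$.

\begin{theorem}\label{t1}
Let $p,q\ge1$. The trace $I={\rm tr}\,\mathcal T$ belongs to $V$, and its $r$ coefficients are functionally independent invariants of $T_1,T_2$. The spectral curve $\det(z-\mathcal T)=0$ is
\begin{equation}\label{curve}
R(z,\mu)=z^3-Iz^2+\Delta\bar Iz-\Delta=0 .
\end{equation}
A generic level set of $I$ has $2^e$ components. Each is birational to the $\gamma$-dimensional Prym variety of (\ref{curve}) for the involution $\sigma(\mu,z)=(1/\mu,1/z)$. The shifts permute the components transitively and act by translations.
\end{theorem}

\section{Integration of the reductions}

We prove Theorem~\ref{t1} by building solutions from spectral data and then checking that almost all solutions are obtained.

\subsection{The spectral curve}

\begin{lemma}\label{lc}
For generic $I\in V$, equation (\ref{curve}) defines an irreducible curve $X$ of genus $2\gamma$. The involution $\sigma$ has exactly two fixed points $P_\pm$. At these $\mu=\pm1$, $\nu=\mp1$, $z=\Delta$. Moreover
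\begin{gather*}
(\mu)=(\sigma-1)(A+A'+A''),\qquad(\nu)=(\sigma-1)(C+C'+C''),\\
(z)=\tfrac p2(\sigma-1)(A+A')-\tfrac q2(\sigma-1)(C+C'),
\end{gather*}
where $A=A'$ exactly when $p$ is odd, and $C=C'$ exactly when $q$ is odd.
\end{lemma}

\begin{proof}
As $\mu\to\infty$, one root tends to $1/I(0)$; this is the point $A''$. The other two behave as $w\mu^{p/2}$, where $w^2-I_\infty w+c^{-q}I(0)=0$ and $I_\infty$ is the coefficient of $\mu^{p/2}$ in $I$ (zero for odd $p$). Generically the two values of $w$ are distinct and nonzero. They give two points $A,A'$ for even $p$ and one ramification point for odd $p$. The analysis at $\nu=0$ is the same, and $\sigma$ takes care of $\mu=0$ and $\nu=\infty$. Over $U=\mathbb P^1\setminus\{0,\infty,c,1/c\}$ the roots are finite and nonzero. This gives the divisors, and shows that $\Delta$ is not a root.

Adding a constant to $I$ adds a multiple of $z(z-\Delta)$ to $R$. Over $U$ this pencil has finitely many base points. They satisfy $z=\Delta$, and there $R_z$ depends nontrivially on the constant. By Bertini's theorem the generic curve is smooth over $U$.

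If $R$ were reducible, it would have one or three roots in $\C(\mu)$, and $z\mapsto1/\bar z$ would fix one of them. That root must be one of finitely many functions $\pm\mu^j\nu^l\ne\Delta$. Each of these is excluded by a generic choice of the constant.

The discriminant of $R$ has poles of orders $3p,3q$ at $\mu=\infty$, $\nu=0$, and zeros of orders $p,q$ at $\mu=0$, $\nu=\infty$. So it has $2(p+q)$ zeros in $U$. There are $2(2-e)$ ramification points outside $U$, and the Riemann-Hurwitz formula gives the genus $p+q-e$. Finally, at $\mu=\pm1$ we have $\Delta^2=1$ and $R=(z-\Delta)(z^2+(\Delta-I)z+1)$. Generically the roots of the second factor differ from $\pm1$.
\end{proof}

Let $\pi:X\to Y=X/\sigma$ be the quotient map. The curve $Y$ has genus $\gamma$. Consider
$$\mathcal P=\{[D]\in{\rm Pic}^{2\gamma}(X):\ \pi_*D\sim K_Y+\pi P_++\pi P_-\}.$$
Since $\pi$ is ramified, the fibres of the norm map are connected, so $\mathcal P$ is a translate of the Prym variety and has dimension $\gamma$ \cite{Mum1}. Its elements satisfy $D+\sigma D\sim K_X+P_++P_-$.

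For any divisor $G$ of degree $-1$ we have
\begin{equation}\label{gen}
h^0(D+G)=0\quad\text{for generic }[D]\in\mathcal P .
\end{equation}
Indeed, an effective divisor equivalent to $D+G$ projects into a fixed linear system of degree $2\gamma-1$ on $Y$. That system has dimension $\gamma-1$, and each of its members has finitely many lifts.

\subsection{The wave function}

By \emph{spectral data} we mean a generic $I\in V$, an ordering of each of the pairs $A,A'$ and $C,C'$, and a class $[D]\in\mathcal P$ with $D$ effective. They form a smooth variety $\mathcal Z$ of pure dimension $r+\gamma=p+q$. Put $A_j=A$, $C_j=C$ for even $j$, and $A_j=A'$, $C_j=C'$ for odd $j$. Define divisors $D(n)$ by $D(0)=D$ and
$$T_1D(n)=D(n)+A_{n_1}-\sigma A_{n_1},\qquad T_2D(n)=D(n)+C_{n_2}-\sigma C_{n_2}.$$
All their classes lie in $\mathcal P$. Each assertion below involves finitely many sites, so by (\ref{gen}) we may assume:
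\begin{itemize}
\item[(a)] $h^0(D(n)-x)=0$ for every point $x$ over $\mu=0,\infty,c,1/c,\pm1$;
\item[(b)] $h^0(D(n)+A_{n_1}+C_{n_2}-A-A'-A'')=0$.
\end{itemize}
By (a), the space $H^0(D(n))$ is spanned by one function $\psi(n)$, and at the points listed in (a) its orders are exactly those prescribed by $D(n)$. We normalize it by $\psi(n)(P_+)=(-1)^{n_2}$. Then $\psi(0)=1$, and the formula for $(z)$ gives
\begin{equation}\label{bloch}
\psi(n_1+p,n_2-q)=z\,\psi(n_1,n_2).
\end{equation}

The space $H^0(D(n)+A_{n_1}+C_{n_2})$ has dimension three. It contains $\psi_{12}$, and the orders at $A_{n_1},C_{n_2}$ show that $\psi,\psi_1,\psi_2$ form a basis. By (b), the direct image of this line bundle under $\mu$ is trivial. Hence $\psi,\psi_1,\psi_2$ generate the line bundle everywhere and form a basis of $\C(X)$ over $\C(\mu)$.

Let $\Omega$ be the differential with divisor $D+\sigma D-P_+-P_-$ and residues $\pm1$ at $P_\pm$. It is $\sigma$-invariant. Taking traces along $\mu$, we define
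$$\ip f{f'}=\frac{{\rm Tr}(f\cdot\sigma^*f'\cdot\Omega)}{2\,d\mu/(\mu^2-1)}\in\C(\mu).$$
This form is nondegenerate, is $\C(\mu)$-linear in $f$, and satisfies $\ip{f'}f=\overline{\ip f{f'}}$. The poles of $\psi(n)\sigma^*\psi(n')\Omega$ are given by $D(n)-D(n')+P_++P_-$. The value of $\ip{\psi(n)}{\psi(n')}$ at $\mu=\pm1$ is $\psi(n)(P_\pm)\psi(n')(P_\pm)$.

Thus $\ip\psi\psi$ has no poles and equals $1$, which gives $\psi(P_-)=\pm1$. Next, $\ip{\psi_1}\psi$ is a nonconstant affine function of $\mu$, because the residue at $A_{n_1}$ is nonzero. It equals $1$ at $\mu=1$ and $\pm1$ at $\mu=-1$, so it is $\mu$. In the same way $\ip{\psi_2}\psi=\nu$. It follows that $\psi(n)(P_-)=(-1)^{n_1}$.

The function $\ip{\psi_{11}}\psi$ has at most a simple pole at $\mu=\infty$. This holds also when $A=A'$, since $du/u^2$ has zero trace under $u\mapsto u^2$. It equals $1$ at $\mu=\pm1$ and so is constant. Altogether,
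\begin{equation}\label{gram1}
\ip\psi\psi=\ip{\psi_{11}}\psi=\ip{\psi_{22}}\psi=1,\qquad\ip{\psi_1}\psi=\mu,\qquad\ip{\psi_2}\psi=\nu .
\end{equation}

Now expand $\psi_{12}$ in the basis $\psi,\psi_1,\psi_2$ and evaluate at $P_\pm$. The result is (\ref{l0}) for some number $h=h(n)$, and $h$ is periodic by (\ref{bloch}). Pairing (\ref{l0}) with $\psi$ and with $\psi_2$ shows that $h\ne0$ and
\begin{equation}\label{gram2}
\ip{\psi_{12}}\psi=h(\mu+\nu)-1,\qquad\ip{\psi_1}{\psi_2}=\frac{\mu+1/\nu}h-1 .
\end{equation}

\subsection{Recovering the nonlinear equation}

Put $\eta=\mu+\nu$. Then $\mu\nu+1=c\eta$, $1-\mu^2=(c-\mu)\eta$, $1-\nu^2=(c-\nu)\eta$ and $\bar\eta=\eta/(\mu\nu)$. The four neighbours of $\psi_{12}$ give the vectors
\begin{align*}
\sE&=\psi_{112}-\mu\psi_{12},&\sN&=\psi_{122}-\nu\psi_{12},\\
\sW&=\psi_2-\mu^{-1}\psi_{12},&\sS&=\psi_1-\nu^{-1}\psi_{12}.
\end{align*}
By (\ref{gram1}) each is orthogonal to $\psi_{12}$ and to itself. From (\ref{gram1}) and (\ref{gram2}),
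\begin{align*}
\ip\sE\sN&=\frac\eta\nu\Big(\frac c{h_{12}}-1\Big),&\ip\sE\sS&=\eta(h_1-c),&\ip\sE\sW&=\eta(c-\mu),\\
\ip\sS\sW&=\frac\eta\nu\Big(\frac ch-1\Big),&\ip\sN\sW&=\eta(h_2-c),&\ip\sN\sS&=\eta(c-\nu).
\end{align*}
The vectors $\sE,\sN$ are a basis of the orthogonal complement of $\psi_{12}$. Hence $\ip\sE\sN\ne0$, that is, $h_{12}\ne c$. The expansion of $\sS$ in this basis has the coefficients $\ip\sS\sN/\ip\sE\sN$ and $\ip\sS\sE/\ip\sN\sE$, which gives
\begin{equation}\label{star}
\nu\Big(\frac c{h_{12}}-1\Big)\sS=(h_1-c)\sN-(c-\nu)\sE .
\end{equation}
This is the shift $T_1$ of (\ref{l2}), and (\ref{l1}) follows by exchanging the two directions. Pairing (\ref{star}) with $\sW$ gives exactly (\ref{tz}).

We have constructed a rational map $\mathcal Z\dashrightarrow\C^{p+q}$, and it is injective on a dense open set. Indeed, the initial values determine $h$ by (\ref{tz}), and hence determine $\mathcal T$. By (\ref{bloch}), $\mathcal T$ is the matrix of multiplication by $z$ in the basis $\Psi(0)$, so its characteristic polynomial is $R$. This recovers $I$ and the eigenvector $(1,\psi_1,\psi_2)$. The point $A$ is the pole of $\psi_1$ over $\mu=\infty$, and $C$ is the pole of $\psi_2$ over $\nu=\infty$. Finally, $D+A+C$ is the pole divisor of the eigenvector.

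Every component of $\mathcal Z$ has dimension $p+q$ and therefore has dense image. By injectivity $\mathcal Z$ is irreducible and the map is birational. On $\mathcal Z$, the shift $T_1$ fixes $I$, exchanges $A$ with $A'$ and adds $A-\sigma A$ to $D$. The shift $T_2$ acts likewise with $C$. Theorem~\ref{t1} is proved.

\section{Completeness of the invariants}

\subsection{Periods for large values of the invariants}

We use the coordinate $\kappa=(\mu-1)/(\mu+1)$, on which $\sigma$ acts by $\kappa\to-\kappa$. Put $p_1=p$, $p_2=q$, $\beta_1=1$, $\beta_2=(1-c)/(1+c)$. The $\beta_\alpha$ are finite and nonzero, and $\beta_1\ne\pm\beta_2$. We have
$$\Delta=\pm\prod_{\alpha=1,2}\Big(\frac{\kappa+\beta_\alpha}{\kappa-\beta_\alpha}\Big)^{p_\alpha},\qquad I=t\,\frac{\prod_{j=0}^\gamma(\kappa-\kappa_j)}{\prod_\alpha(\kappa-\beta_\alpha)^{\lceil p_\alpha/2\rceil}} .$$
For each odd $p_\alpha$, one $\kappa_j$ is equal to $\beta_\alpha$; we call that index \emph{frozen}. The other $r-1$ indices are \emph{free}. The free $\kappa_j$ and $t$ are local coordinates on $V$.

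We let the free $\kappa_j$ vary near a generic point and take $|t|$ large. The symbol $O(1/t)$ denotes a function holomorphic in $1/t$ and the $\kappa_j$ that vanishes at $1/t=0$. Put
$$F(\kappa)=\prod_\alpha(\kappa+\beta_\alpha)^{\lfloor p_\alpha/2\rfloor}(\kappa-\beta_\alpha)^{p_\alpha\bmod2},\qquad W=\Big\{\rho\in\C^{\gamma+1}:\sum_j\rho_j=0\Big\},$$
and $W_\Z=W\cap\Z^{\gamma+1}$.

\begin{lemma}\label{lp}
The Prym variety is the quotient of $W^*$ by a lattice commensurable with $2\pi iW_\Z^*+\tau(W_\Z,\cdot)$, where $\tau$ is a symmetric form. Up to additive constants,
\begin{equation}\label{tau}
\tau(\rho,\rho)=\sum_j\ell_j\rho_j^2-\sum_{i<j}(\rho_i-\rho_j)^2\log\frac{(\kappa_i-\kappa_j)^2}{\kappa_i+\kappa_j}+O(1/t).
\end{equation}
Here $\ell_j=\log(F(\kappa_j)/t)$ for free $j$, while for frozen $j$ the sum $\ell_j+2\log t$ is a holomorphic function of the $\kappa_i$. The shift $T_1^2T_2^2$ is the translation by
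\begin{equation}\label{lam}
\lambda(\rho)=2\sum_j\rho_j\log\frac{\kappa_j+\beta_1}{\kappa_j+\beta_2}+O(1/t).
\end{equation}
\end{lemma}

\begin{proof}
Write $J=\Delta\bar I$. For large $t$ the roots of $R$ are close to $I$, $J/I$ and $1/\bar I$, except that the first two meet near each $\kappa_j$ and the last two near each $-\kappa_j$. The discriminant is $J^2(I^2-4J)-4I^3\Delta+18IJ\Delta-27\Delta^2$. So there are two branch points near $\kappa_j$, given to leading order by $I^2=4J$. By Weierstrass preparation they are $m_j\pm2\sqrt{\varepsilon_j}$, where $m_j=\kappa_j+O(1/t)$ and $\varepsilon_j$ is holomorphic. For free $j$,
\begin{equation}\label{eps}
\varepsilon_j=\frac{J(\kappa_j)}{I'(\kappa_j)^2}\,(1+O(1/t))=\pm\frac{F(\kappa_j)\prod_i(\kappa_j+\kappa_i)}{t\prod_{i\ne j}(\kappa_j-\kappa_i)^2}\,(1+O(1/t)).
\end{equation}
For frozen $j$, the ratio $I^2/J$ has a simple zero at $\kappa_j$. One branch point is $\kappa_j$ itself and the other is at a distance of exact order $1/t$. So $t^2\varepsilon_j$ is holomorphic and nonzero at $1/t=0$.

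Together with their $\sigma$-images these are all $4\gamma+4$ branch points. Thus $X$ consists of three spheres joined by necks $uv=\varepsilon_j$, with $\kappa=m_j+u+v$ on the $j$th neck between the first two.

Let $\omega_\rho$ be the $\sigma$-odd holomorphic differential with period $2\pi i\rho_j$ around that neck. We use the standard degeneration formulas \cite{Fay,HN}. Such normalized differentials extend holomorphically to the nodal curve. An integral through a neck is $\rho_j\log\varepsilon_j$ plus a holomorphic function, whose limit is the regularized integral on the nodal curve. Here the limit of $\omega_\rho$ on the first and second spheres is, respectively,
$$\sum_j\rho_j\,d\log(\kappa-\kappa_j),\qquad\sum_j\rho_j\,d\log\frac{\kappa+\kappa_j}{\kappa-\kappa_j}.$$
The integral between fixed points of these two spheres, through the $i$th neck, is therefore
$$\rho_i\log\varepsilon_i+2\sum_{j\ne i}\rho_j\log(\kappa_i-\kappa_j)-\sum_j\rho_j\log(\kappa_i+\kappa_j)+O(1/t)$$
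plus a term independent of $i$. Differences of these integrals give the remaining periods. Multiplying by $\rho_i$, summing and using (\ref{eps}), we get (\ref{tau}).

By the formulas for $(\mu)$ and $(\nu)$, the shift $T_1^2T_2^2$ adds the class of $(\sigma-1)(A''+C'')$. The points $\sigma A''$ and $C''$ lie on the first sphere, at $\kappa=-\beta_1$ and $\kappa=-\beta_2$. Hence $\lambda(\rho)=2\int_{C''}^{\sigma A''}\omega_\rho$, which is (\ref{lam}).
\end{proof}

In particular $\tau=-\tau_1\log t+(\text{holomorphic})$, where the form
$$\tau_1(\rho,\rho)=\sum_{\rm free}\rho_j^2+2\sum_{\rm frozen}\rho_j^2$$
is rational and positive definite.

\subsection{Density of the orbits}

\begin{theorem}\label{t2}
Let $p+q\ge5$. For a Zariski dense set of $I$, the multiples of $\lambda$ are Zariski dense in the Prym variety. Every rational invariant of $T_1,T_2$ is a rational function of the coefficients of $I$.
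\end{theorem}

\begin{proof}
Suppose that for a non-meagre set of $I$ in the domain of Lemma~\ref{lp}, a nonzero multiple of $\lambda$ lies in an abelian subvariety of dimension $l<\gamma$. There are only countably many possible lattice data. So there are a subgroup $H\subset W_\Z^*\oplus W_\Z$ of rank $2l$, an element $(a_*,b_*)\in W_\Z^*\oplus W_\Z$ and an integer $k\ge1$ such that the vectors
\begin{equation}\label{span}
2\pi ia+\tau b\quad((a,b)\in H),\qquad k\lambda-2\pi ia_*-\tau b_*
\end{equation}
span at most $l$ dimensions on a non-meagre set. By analyticity they do so identically.

Let $H_0=\{a:(a,0)\in H\}\otimes\Q$, and let $H_1$ be the rational span of the second components of $H$. Then $\dim H_0+\dim H_1=2l$. Divide by $\log t$ and let $t\to\infty$. We find that $H_0$, $\tau_1H_1$ and $\tau_1b_*$ together span at most $l$ dimensions. Hence $H_0=\tau_1H_1$ has dimension $l$, $b_*\in H_1$, and the span of (\ref{span}) is the constant space $H_0\otimes\C$.

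Choose a nonzero $\rho\in W$ annihilated by $H_0$. Then $\tau(b,\rho)$ is constant for every $b\in H_1$, and therefore $\lambda(\rho)$ is constant. By (\ref{lam}), $\rho_j=0$ for all free $j$. This is impossible unless there are two frozen indices $0,0'$, and then $\rho$ is proportional to the difference of the corresponding unit vectors.

In that case $H_1$ is the $\tau_1$-orthogonal complement of $\rho$. There are at least two free indices $i,j$, and the difference $b$ of their unit vectors lies in $H_1$. By (\ref{tau}), $\tau(b,\rho)$ depends on $\kappa_i$ through
$$\log\frac{(\kappa_i-\kappa_0)^2(\kappa_i+\kappa_{0'})}{(\kappa_i+\kappa_0)(\kappa_i-\kappa_{0'})^2},$$
which is not constant. This contradiction proves the first statement.

A rational invariant is therefore constant on each component of a generic level set. The shifts permute these components transitively, and the second statement follows.
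\end{proof}

\noindent{\bf Remark 1:} The invariant tori are elliptic curves exactly when $p,q\le2$. For $p+q\ge5$ the orbits are dense in varieties of dimension $\gamma\ge2$, so the reduction cannot be integrated to a QRT mapping.

\section{Poisson structure of the reductions}

We call a reduction \emph{Liouville integrable} if $T_1,T_2$ preserve a rational Poisson bracket, of some rank $2k$, and have $p+q-k$ independent rational invariants in involution.

\begin{theorem}\label{t3}
(i) If $p$ and $q$ are even, the reduction is Liouville integrable. The bracket has rank $p+q-2$, and the values of $I$ at $\mu=\pm1$ are its Casimirs.

(ii) Let $p+q\ge9$ with $p$ or $q$ odd. If a rational bivector field is preserved by $T_1,T_2$, then all coefficients of $I$ are Casimirs for it. The reduction is not Liouville integrable.
\end{theorem}

The last sentence follows from the one before it. Indeed, $r$ Casimirs give $2k\le\gamma$, while Theorem~\ref{t2} gives $p+q-k\le r$, that is, $k\ge\gamma$.

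\subsection{Even periods}

Fix generic values of $I$ at $\mu=\pm1$. This cuts out a leaf of dimension $2\gamma$ in $\mathcal Z$. On the corresponding family of curves consider the closed form
$$\varpi=d\log z\wedge d\log\kappa .$$
It is holomorphic. Indeed, over $\kappa=0,\infty$ the covering is unramified and the three values of $z$ are fixed. Near a zero or pole of $z$, the function $z$ is a nonvanishing holomorphic function times a function of $\kappa$ alone.

Contracting $\varpi$ with a variation $v\in V$ that vanishes at $\mu=\pm1$ gives the odd holomorphic differential
$$\omega^v=(\partial_v\log z)\,d\log\kappa=\frac{vz-\Delta\bar v}{R_z}\,d\log\kappa .$$
It is nonzero for $v\ne0$, since $z\notin\C(\mu)$. The space of such $v$ has dimension $r-2=\gamma$, so all odd holomorphic differentials arise in this way.

Let $\Sigma$ be the sum of the pull-backs of $\varpi$ by the points of $D$. It is a closed rational $2$-form on the leaf, and it vanishes on the level sets of $I$. Its value on $v$ and a tangent vector to $\mathcal P$ is the natural pairing of $\omega^v$ with that vector. Hence $\Sigma$ is symplectic and the level sets are Lagrangian. Its inverse, taken leaf by leaf, is a rational Poisson bracket for which the $r=p+q-\gamma$ invariants commute.

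For the invariance we use Mumford's argument \cite{Mum2}. Let $D'$ be the effective divisor of the data shifted by $T_1$, so that $(\psi_1)=(D'+\sigma A)-(D+A)$. Over a small generic open subset $S$ of the leaf, $\psi_1$ maps the family of curves finitely onto $S\times\mathbb P^1$. The trace of $\varpi$ is a holomorphic $2$-form on $S\times\mathbb P^1$ and so is pulled back from $S$. Its restrictions to $0$ and $\infty$ therefore agree. The points $A,\sigma A$ contribute nothing, because $\kappa$ is constant at them. Thus $T_1^*\Sigma=\Sigma$. The same argument applies to $T_2$, which proves (i).

\subsection{An odd period}

Let $\{\ ,\ \}$ be the bracket of an invariant rational bivector on $\mathcal Z$. The Jacobi identity will not be needed. The polar divisor is invariant under translation by $\lambda$, so by Theorem~\ref{t2} it does not meet the generic fibre. We may therefore work over a small open set of $I$ in the domain of Lemma~\ref{lp}, and lift the bivector to a holomorphic one on the product of this set with $W^*$. Each $\rho\in W$ is then a linear coordinate along the fibres.

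The lift is invariant under translation by $\chi$, where $\chi$ is $\lambda$ or any period. We use one elementary fact. Suppose an entire function on $W^*$ changes by a constant under each period and is unchanged by the periods in $2\pi iW_\Z^*$. Then it is constant, because its derivatives are periodic.

Let $G,G'$ be functions of $I$. Then $\{G,G'\}$ is periodic and so is constant on fibres. Next, $\{\rho,G\}$ changes by $\{\chi(\rho),G\}$ under $\chi$. So it is constant on fibres, and $\{\chi(\rho),G\}=0$ for all $\chi$. By (\ref{tau}) and (\ref{lam}) the differentials of the $\chi(\rho)$ span the cotangent space of $V$. Hence $\{G,G'\}=0$.

Define the vector field $\Theta\rho$ on $V$ by $(\Theta\rho)G=\{\rho,G\}$. The same reasoning applied to $\{\rho,\rho'\}$ gives
\begin{equation}\label{cubic}
(\Theta\rho)\,\tau(\rho',\rho'')=(\Theta\rho')\,\tau(\rho,\rho''),\qquad(\Theta\rho)\,\lambda(\rho')=(\Theta\rho')\,\lambda(\rho).
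\end{equation}
The first relation is the cubic condition of \cite{DM}. We must show that $\Theta=0$. In the coordinates $\log t,\log\kappa_j$, the relations (\ref{cubic}) are a linear system for $\Theta$ whose coefficients are holomorphic at $1/t=0$. So it suffices to show that the system at $1/t=0$ has only the zero solution for generic $\kappa_j$.

\medskip
\noindent\emph{The limiting system.} Let $0$ be a frozen index. There are $r-1\ge4$ free indices. Put $m=\gamma+1$, and let $\delta_j\in W$ be the $j$th unit vector minus $(1,\dots,1)/m$. For $i\ne j$, formula (\ref{tau}) gives in the limit
$$\tau(\delta_i,\delta_j)=\log\frac{(\kappa_i-\kappa_j)^2}{\kappa_i+\kappa_j}-\frac{\ell_i+\ell_j}m+\frac1{m^2}\sum_k\ell_k .$$
We introduce
$$f(\kappa)=\frac{\kappa F'(\kappa)}{mF(\kappa)},\qquad g(\kappa)=\frac\kappa{\kappa+\beta_1}-\frac\kappa{\kappa+\beta_2},$$
$$b(\kappa,\kappa')=\frac{\kappa^2+3\kappa\kappa'}{\kappa^2-\kappa'^2}-f(\kappa),\qquad b_0(\kappa)=b(\kappa,\kappa_0).$$
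For distinct free $i,j$ and any $k$ put
$$x_{jk}=(\Theta\delta_k)\log\kappa_j,\qquad K_{ij}^k=b(\kappa_i,\kappa_j)x_{ik}+b(\kappa_j,\kappa_i)x_{jk}.$$
Up to terms depending only on $k$, we have $(\Theta\delta_k)\tau(\delta_i,\delta_j)=K^k_{ij}$ and $(\Theta\delta_k)\tau(\delta_j,\delta_0)=b_0(\kappa_j)x_{jk}$. So for distinct free $i,j,k,l$, and suitable numbers $y_k$, the relations (\ref{cubic}) imply
\begin{align}
g(\kappa_j)(x_{jk}-x_{j0})&=g(\kappa_k)(x_{kj}-x_{k0}),\label{A}\\
K^0_{jk}&=b_0(\kappa_j)x_{jk}+y_k,\label{B}\\
K^k_{ij}+K^j_{lk}&=K^k_{lj}+K^j_{ik}.\label{Cc}
\end{align}
Equation (\ref{A}) is the second relation for $\delta_j-\delta_0$ and $\delta_k-\delta_0$. Equation (\ref{B}) is the first for the triple $(0,j,k)$. Equation (\ref{Cc}) is the difference of the first for the triples $(i,j,k)$ and $(l,j,k)$.

\medskip
\noindent\emph{Solution of the system.} We claim that for generic $\kappa_j$ these equations, restricted to any four free indices, have only the zero solution. Otherwise they have a nonzero solution at every point where their coefficients are finite.

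Call the four indices $1^\pm,2^\pm$. Take generic $\kappa_{1^+}=a_1$, $\kappa_{2^+}=a_2$. Let $\kappa_{1^-}\to-a_1$ and $\kappa_{2^-}\to-a_2$ in such a way that the quantities $P_\alpha=a_\alpha/(\kappa_{\alpha^+}+\kappa_{\alpha^-})$ satisfy $P_1/P_2\to\infty$. Normalize the solutions by $\max|x_{jk}|=1$. The $y_k$ are bounded, by (\ref{B}) with $j,k$ in different pairs, so we may pass to a convergent subsequence.

The only possibly unbounded terms are
$$K^k_{\alpha^+\alpha^-}=-P_\alpha(x_{\alpha^+k}-x_{\alpha^-k})+O(1).$$
Hence (\ref{B}) gives $x_{\alpha^+0}=x_{\alpha^-0}=:\xi_\alpha$ in the limit. Also (\ref{Cc}) gives
$$P_1(x_{1^+k}-x_{1^-k})+P_2(x_{2^+j}-x_{2^-j})=O(1),\qquad j=1^\pm,\ k=2^\pm .$$
In the limit the first bracket vanishes and the second is independent of $j$. For signs $s,s'$ we can therefore write
$$x_{1^s2^{s'}}=u+s'w,\qquad x_{2^{s'}1^s}=u'+sw'+s'u''.$$

Let the superscript $o$ denote the odd part of a function of $\kappa$. The coefficients of $ss'$ in (\ref{A}), and in (\ref{B}) for both orders of the indices, give
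$$g^o(a_1)w=g^o(a_2)w',\qquad\frac{3a_1a_2}{a_1^2-a_2^2}(\xi_1-\xi_2)=b_0^o(a_1)w=b_0^o(a_2)w'.$$
Both $g^o$ and $b_0^o$ are combinations of the two independent functions $\beta_\alpha\kappa/(\kappa^2-\beta_\alpha^2)$. For $g^o$ the coefficients are $-1$ and $1$. For $b_0^o$ their sum is at least $3-2/m>0$. So $b_0^o/g^o$ is not constant, and we get $w=w'=0$ and $\xi_1=\xi_2=:\xi$.

The coefficients of $s$ in (\ref{A}) and (\ref{B}), for $(j,k)=(1^s,2^{s'})$, now give
$$u=\xi,\qquad-f^o(a_1)\xi=b_0^o(a_1)u .$$
Since $b_0^o+f^o=3\kappa\kappa_0/(\kappa^2-\kappa_0^2)\ne0$, we have $u=\xi=0$. Then (\ref{A}) gives $x_{2^{s'}1^s}=0$, and (\ref{B}) gives $y_k=0$.

There remain the unknowns within a pair. Equation (\ref{A}) and the difference of the two equations (\ref{B}) for that pair become
$$g(a_\alpha)x_{\alpha^+\alpha^-}=g(-a_\alpha)x_{\alpha^-\alpha^+},\qquad b_0(a_\alpha)x_{\alpha^+\alpha^-}=b_0(-a_\alpha)x_{\alpha^-\alpha^+}.$$
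The function $b_0/g$ has a pole at $\kappa_0$, because the residue of $b_0$ there is $(2-1/m)\kappa_0$. It has no pole at $-\kappa_0$, where $g$ has a pole. So it is not even, and these unknowns vanish too. This contradicts the normalization and proves the claim.

Any frozen index can play the role of $0$. So $x_{jk}=0$ for all free $j$ and all $k\ne j$, and also $x_{jj}=0$ because $\sum_k\delta_k=0$. Thus $\Theta\rho=\varphi(\rho)\,t\partial_t$ for a linear form $\varphi$, and (\ref{cubic}) reads
$$\varphi(\rho)\tau_1(\rho',\rho'')=\varphi(\rho')\tau_1(\rho,\rho'').$$
The form $\tau_1$ is nondegenerate and $\gamma\ge2$, so $\varphi=0$. Hence $\Theta=0$, and Theorem~\ref{t3} is proved.

\medskip
\noindent{\bf Remark 2:} Two coprime numbers are not both even. So none of the mappings (\ref{map}) of order $p+q\ge9$ is Liouville integrable in the above sense, although all of them are linearized by Theorem~\ref{t1}.

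\medskip
\noindent{\bf Remark 3:} If $\gamma=1$, take the wedge product of a translation invariant vector field along the fibres with a nonzero constant vector field on $V$. It is an invariant Poisson bivector of rank two. So the cases $p+q\le3$ are Liouville integrable.

\section{Reduction of the higher order lattice mKdV}

We take the equation in the form used in Section~5.2 of \cite{BC}. Put $v=\omega_{n-1}^m$, and let the subscripts $1$ and $2$ now denote the shifts $n\to n+1$ and $(n,m)\to(n+1,m+1)$. The equation is
\begin{equation}\label{hm}
\frac{v_2-v_1}{v_{12}-v_{11}}=\frac{v_{12}-v}{v_{112}-v_1}\;\frac{v_{112}+v_2}{v+v_{11}}\;\frac{v_1}{v_{12}} .
\end{equation}
It is equivalent to
$$\Phi_1=\Phi,\qquad\Phi=\frac{(v_2-v_1)(v_{12}+v)}{(v_2+v_1)(v_{12}-v)} .$$
Indeed, put $x=1/(v_{112}-v_1)$, $y=1/(v_{12}-v_{11})$ and $Q=(v_2-v_1)/(v_{12}-v)$. Equation (\ref{hm}) and the equation $\Phi_1=\Phi$ become, respectively,
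\begin{align*}
v_1(v_1+v_2)x-Qv_{12}(v+v_{12})y&=-v_1-Qv_{12},\\
v_1(v_1+v_2)x-Qv_{12}(v+v_{12})y&=-\tfrac12(v_1+v_2)-\tfrac12Q(v+v_{12}).
\end{align*}
The right hand sides agree by the definition of $Q$.

So $\Phi$ depends only on $m$, and (\ref{hm}) integrates to
$$(1-\Phi)(vv_1-v_2v_{12})+(1+\Phi)(vv_2-v_1v_{12})=0 .$$
This is the classical lattice mKdV equation with a parameter depending on $m$. Every travelling wave of (\ref{hm}) with period off the $n$-axis is therefore a travelling wave of lattice mKdV with a periodic coefficient.

\section{Conclusions}

We have extended the QRT reduction of the lattice Tzitzeica equation to all periods $(p,-q)$. The dynamics is always a translation on a Prym variety, and for $p+q\ge5$ the trace of the monodromy contains all rational invariants. Even periods give Liouville integrable maps. If one period is odd and $p+q\ge9$, no rational Poisson bracket makes the map Liouville integrable. Thus a quad equation with a Lax pair can have algebraically integrable reductions that are not Hamiltonian in this sense. We have not decided Liouville integrability in the finitely many cases with $4\le p+q\le8$ and $p$ or $q$ odd.

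\end{document}
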